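# Heterotic Strings, Symmetric Spaces, and Compact CFTs with Nonlinear Superconformal Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract**

Kraus, Larsen and Shah proposed that the CFT of $N$ fundamental heterotic strings is governed by a nonlinear superconformal algebra, and deduced exact central charges from this hypothesis. They left open whether such CFTs exist. We construct them for $\widehat{OSp}(8|2)$, the candidate algebra for ten dimensions. For every odd $N$ we obtain a unitary, modular covariant theory with a normalizable vacuum, a discrete spectrum, $c_R=3N(N+9)/(N+5)$ and $c_L=c_R+12N$. For odd $N\geq 31$ it also carries the left-moving $SO(32)$ or $E_8\times E_8$ currents at level $N$ required by anomaly inflow. The same construction gives infinite families with 5 and 6 supercurrents, and isolated theories with 9, 10, 12 and 16.

## 1. Introduction

A stack of $N$ straight heterotic strings has been conjectured to develop a string scale $AdS_3\times S^p$ throat, dual to a CFT with $(0,8)$ supersymmetry [1,2]. Anomaly inflow fixes part of the data of this CFT. For $p>2$, Kraus, Larsen and Shah [1] found

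$$c_L-c_R=12N,\qquad k=N,\qquad k_{\rm gauge}=N, \tag{1.1}$$

where $k$ is the level of the right-moving R-symmetry and $k_{\rm gauge}$ is the level of the left-moving gauge currents. Eight supercurrents are too many for an ordinary superconformal algebra, so they proposed that the symmetry is a nonlinear algebra of Knizhnik–Bershadsky type [3,4]. In ten dimensions the candidate is $\widehat{OSp}(8|2)$, and its Jacobi identities give

$$c_R=\frac{3N(N+9)}{N+5}=3N+12-\frac{60}{N}+\ldots \tag{1.2}$$

The subleading terms were interpreted as quantum gravity corrections to the central charge, and hence to black hole entropy.

This argument is conditional on the existence of a CFT with that symmetry. For (1.2) to govern the entropy, the theory should moreover be *compact*. By this we mean that it is unitary, has a unique normalizable vacuum and a discrete spectrum, and has modular covariant torus partition functions.

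Earlier results fall short of this in different ways.

- Kac, Möseneder Frajria and Papi [5], following early work of Schoutens [6], proved that the vacuum module of $\widehat{OSp}(n|2)$, $n>4$, is unitary at positive integer level. This does not produce a modular invariant theory.
- The standard realizations at general level [7,8] use a linear dilaton. For $n=8$ their effective central charge stays below 33 however large $N$ is.
- Günaydin and Ketov [9] searched for coset realizations of the exceptional algebras with seven and eight supercurrents, and found them only at isolated central charges.
- Candu, Peng and Vollenweider [10] examined the natural candidate supercurrents in Grassmannian cosets. With more than four of them, closure is spoiled by bilinears of currents. Related cosets have three supercurrents [11].

As far as we know, the only compact realization of $\widehat{OSp}(n|2)$ with $n>4$ in the literature is the one at $k=1$, made of $n$ free fermions and a boson.

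In this paper we show that the obstruction of [10] can be cancelled, by coupling the coset to that same free multiplet. The results are as follows.

**(i)** *For $n=5,6,8$ and every odd $k\geq3$, and for $(n,k)=(9,5),(10,9),(12,17),(16,33)$, there is a compact CFT with $\widehat{OSp}(n|2)$ symmetry at level $k$. The stress tensor of the algebra is the full stress tensor of that chirality.*

**(ii)** *For $n=8$ and every odd $k=N$, the theory can be chosen to have $c_L-c_R=12N$. For odd $N\geq31$ it can be chosen to satisfy all of (1.1), with either heterotic gauge group.*

Thus unitarity and modular invariance allow the symmetries and anomalies proposed in [1] at arbitrarily large $N$, and (1.2) is the central charge of an actual CFT. We do not claim that our models are the duals of the heterotic throat.

Several ingredients are borrowed. One term in our supercurrent is that of the Wolf space models with four supercurrents [12], and is the candidate tested in [10]. For $n=6$ our coset and its special level also appear in [10]. The other terms have the form used in [7], and resemble those by which Goddard and Schwimmer [13] relate the linear and nonlinear algebras with four supercurrents. The new step is to couple the extra fermions to the *difference* of two $so(n)$ currents, with a coefficient that completes the offending bilinear to the square of their *sum*.

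Section 2 sets out the algebra and the symmetric spaces we use. In section 3 we construct the generators and compute their OPEs exactly, and in section 4 we evaluate the central charge. Sections 5 and 6 establish (i) and (ii). The group theory identities are derived in the appendix.

## 2. Nonlinear superconformal algebras and symmetric spaces

Throughout, $n\geq5$. Vector indices of $so(n)$ are $i,j,p,q$, and repeated indices are summed over their full range. The normal ordered product $(XY)$ is the constant term of $X(z)Y(0)$. For currents in the adjoint of $so(n)$ we write

$$(X\circ Y)^{ij}=\tfrac12\left[(X^{ip}Y^{jp})+(X^{jp}Y^{ip})\right],\qquad X\cdot Y=(X^{pq}Y^{pq}).$$

The algebra $\widehat{OSp}(n|2)$ at level $k$ is generated by a stress tensor $T$ and by primaries $J^{ij}=-J^{ji}$ and $G^i$ of weights $1$ and $3/2$. With $\kappa=k+n-3$, the OPEs are [3,4]

$$J^{ij}(z)J^{pq}(0)\sim-\frac{k(\delta^{ip}\delta^{jq}-\delta^{iq}\delta^{jp})}{z^2}+\frac{\delta^{jp}J^{iq}-\delta^{ip}J^{jq}-\delta^{jq}J^{ip}+\delta^{iq}J^{jp}}{z}, \tag{2.1}$$

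$$J^{ij}(z)G^p(0)\sim\frac{\delta^{jp}G^i-\delta^{ip}G^j}{z}, \tag{2.2}$$

$$G^i(z)G^j(0)\sim\frac{2k+n-4}{\kappa}\left(\frac{k\delta^{ij}}{z^3}+\frac{J^{ij}}{z^2}+\frac{\partial J^{ij}}{2z}\right)+\frac{2\delta^{ij}T}{z}-\frac{(J\circ J)^{ij}-\frac12\delta^{ij}J\cdot J}{\kappa\,z}. \tag{2.3}$$

Our currents are anti-Hermitian, and $k$ is normalized as in [1]. The central charge is

$$c=\frac{k(6k+n^2-10)}{2(k+n-3)}. \tag{2.4}$$

To realize the algebra we start from a compact simple Lie algebra

$$\mathfrak g=so(n)\oplus\mathfrak h\oplus\mathfrak p. \tag{2.5}$$

We require $so(n)\oplus\mathfrak h$ to be a symmetric subalgebra, and its complement $\mathfrak p$ to be a sum of spinor representations of $so(n)$. We define $m$ by $\dim\mathfrak p=8m$. Cartan's list provides the following cases.

| $n$ | $\mathfrak g$ | $\mathfrak h$ | $\mathfrak p$ | $m$ | $h^\vee(\mathfrak g)$ |
|---|---|---|---|---|---|
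| 5 | $sp(2m+4)$ | $sp(2m)$ | $(\mathbf 4,\mathbf{2m})$ | any | $m+3$ |
| 6 | $su(m+4)$ | $u(m)$ | $(\mathbf 4,\overline{\mathbf m})+\text{c.c.}$ | any | $m+4$ |
| 8 | $so(m+8)$ | $so(m)$ | $(\mathbf 8_s,\mathbf m)$ | any | $m+6$ |
| 9 | $f_4$ | $0$ | $\mathbf{16}$ | 2 | 9 |
| 10 | $e_6$ | $u(1)$ | $\mathbf{16}+\overline{\mathbf{16}}$ | 4 | 12 |
| 12 | $e_7$ | $su(2)$ | $(\mathbf{32},\mathbf 2)$ | 8 | 18 |
| 16 | $e_8$ | $0$ | $\mathbf{128}$ | 16 | 30 |

*Table 1: Symmetric spaces with spinorial tangent space. Here $sp(2m)$ has rank $m$. For $n=8$ the R-symmetry is identified with $so(8)\subset so(m+8)$ through triality.*

These are the compact duals of the scalar manifolds of three dimensional supergravity with $n$ supersymmetries [14].

As shown in the appendix, $\mathfrak p=S^+$ is half of a real Clifford module $S^+\oplus S^-$. The gamma matrices $\Gamma^i$ are real and symmetric, exchange $S^+$ and $S^-$, and obey $\{\Gamma^i,\Gamma^j\}=2\delta^{ij}$. The algebra $so(n)$ acts by $\frac12\Gamma^{ij}$, and $\mathfrak h$ acts by antisymmetric matrices $t^a$ that commute with every $\Gamma^i$. Indices of $S^+$ are $\alpha,\beta$, and those of $S^-$ are dotted.

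Let $B^{ij}$ ($i<j$), $H^a$ and $P^\alpha$ be orthonormal bases of the three summands in (2.5). Invariance of the inner product fixes the second bracket below in terms of the action on $\mathfrak p$:

$$[B^{pq},P^\alpha]=\tfrac12P^\beta\Gamma^{pq}_{\beta\alpha},\qquad [P^\alpha,P^\beta]=-\tfrac14\Gamma^{pq}_{\alpha\beta}B^{pq}-t^a_{\alpha\beta}H^a. \tag{2.6}$$

In every case the dual Coxeter number of $\mathfrak g$ is

$$h^\vee=m+n-2. \tag{2.7}$$

## 3. Nonlinear superconformal algebra from a coset

### 3.1 The generators

We promote $\mathfrak g$ to a current algebra at level $\ell$, keeping the same letters for the currents:

$$X(z)Y(0)\sim-\frac{\ell\,(X,Y)}{z^2}+\frac{[X,Y]}{z}.$$

We add $8m$ real fermions $\psi^{\dot\alpha}$ in $S^-$, $n$ real fermions $\chi^i$, and a boson $\phi$. The fermions have propagator $1/z$, and $\partial\phi(z)\partial\phi(0)\sim-1/z^2$. The fermions supply the currents

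$$F^{ij}=\tfrac14\psi\Gamma^{ij}\psi,\qquad \hat H^a=\tfrac12\psi t^a\psi,\qquad C^{ij}=\chi^i\chi^j .$$

There are now three commuting $so(n)$ current algebras $B$, $F$ and $C$, at levels $\ell$, $m$ and $1$. We abbreviate

$$I=B+F,\qquad K=B-F,\qquad s=\ell+m,\qquad Q=m-\ell .$$

The R-currents are the diagonal ones,

$$J=B+F+C,\qquad k=s+1 . \tag{3.1}$$

By (2.7), the shifted levels of $\widehat{OSp}(n|2)$ and of $\mathfrak g$ then coincide:

$$\kappa=s+n-2=\ell+h^\vee . \tag{3.2}$$

With $a=\sqrt\kappa\,\partial\phi$, the supercurrents are

$$G^i=\frac{\mathrm i}{\sqrt\kappa}\left(U^i+V^i+W^i\right), \tag{3.3}$$

$$U^i=P^\alpha\Gamma^i_{\alpha\dot\alpha}\psi^{\dot\alpha},\qquad V^i=K^{ip}\chi^p,\qquad W^i=a\chi^i+Q\,\partial\chi^i .$$

The factors within each term have regular OPEs with one another, so there is no ordering ambiguity.

Both $J$ and $G$ commute with the diagonal $\mathfrak h$ currents $\mathcal H^a=H^a+\hat H^a$. Simple poles are absent because $J$ and $G$ are $\mathfrak h$ singlets. Double poles are absent because $\mathfrak h$ is orthogonal to $so(n)\oplus\mathfrak p$ and ${\rm tr}\,\Gamma^{ij}t^a=0$.

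The simple pole in (2.2) follows from $so(n)$ covariance. The central term of $I(z)K(0)$ gives $J^{ij}(z)V^p(0)$ a double pole with coefficient $(\ell-m)(\delta^{jp}\chi^i-\delta^{ip}\chi^j)$. It cancels against the double pole of $C^{ij}(z)\,Q\partial\chi^p(0)$. So (2.1) and (2.2) hold, and it remains to derive (2.3).

### 3.2 Operator products of the three terms

Write $\mathcal G=U+V+W$. Fermi statistics and covariance imply the form

$$\mathcal G^i(z)\mathcal G^j(0)\sim\frac{A\,\delta^{ij}}{z^3}+\frac{D^{ij}}{z^2}+\frac{R^{ij}+\frac12\partial D^{ij}}{z}, \tag{3.4}$$

with $D$ antisymmetric and $R$ symmetric. We therefore need only the symmetric part of each simple pole.

**The product $UU$.** We multiply the expansions

$$P^\alpha(z)P^\beta(0)=-\frac{\ell\,\delta^{\alpha\beta}}{z^2}+\frac{[P^\alpha,P^\beta]}{z}+(P^\alpha P^\beta)+\ldots,$$

$$\psi^{\dot\alpha}(z)\psi^{\dot\beta}(0)=\frac{\delta^{\dot\alpha\dot\beta}}z+\psi^{\dot\alpha}\psi^{\dot\beta}+z\,\partial\psi^{\dot\alpha}\psi^{\dot\beta}+\ldots$$

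and contract with $\Gamma^i_{\alpha\dot\alpha}\Gamma^j_{\beta\dot\beta}$. The triple pole is $-8\ell m\,\delta^{ij}$. By (2.6) and (A.1), the double pole is

$$\Gamma^{ij}_{\alpha\beta}[P^\alpha,P^\beta]-\ell\,\psi\Gamma^{ij}\psi=-4mB^{ij}-4\ell F^{ij}.$$

The simple pole is

$$(\Gamma^i\Gamma^j)_{\alpha\beta}(P^\alpha P^\beta)-\ell\,\partial\psi\,\Gamma^i\Gamma^j\psi-H^a\,\psi\Gamma^it^a\Gamma^j\psi-\tfrac14B^{pq}\,\psi\Gamma^i\Gamma^{pq}\Gamma^j\psi .$$

After symmetrization in $i,j$ the first three terms are proportional to $\delta^{ij}$. In the last we use

$$B^{pq}\Gamma^i\Gamma^{pq}\Gamma^j=B^{pq}\Gamma^i\Gamma^j\Gamma^{pq}-4B^{jp}\Gamma^i\Gamma^p .$$

This gives

$$\begin{aligned}
A_{UU}&=-8\ell m,\qquad D_{UU}=-4mB-4\ell F,\\
R^{ij}_{UU}&=4(B\circ F)^{ij}+\delta^{ij}\left[(P^\alpha P^\alpha)-\ell\,\partial\psi\,\psi-B\cdot F-2H^a\hat H^a\right].
\end{aligned}\tag{3.5}$$

The term $4B\circ F$ is not a function of $B+F$. It is the obstruction encountered in [10].

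**The product $VV$.** The bracket of $K$ with itself is $I$, and the levels add:

$$K^{ip}(z)K^{jq}(0)=-\frac{s(\delta^{ij}\delta^{pq}-\delta^{iq}\delta^{pj})}{z^2}+\frac{\delta^{pj}I^{iq}-\delta^{ij}I^{pq}-\delta^{pq}I^{ij}+\delta^{iq}I^{pj}}{z}+(K^{ip}K^{jq})+\ldots$$

Multiplying by $\chi^p(z)\chi^q(0)=\delta^{pq}/z+C^{pq}+z\,\partial\chi^p\chi^q+\ldots$ we obtain

$$\begin{aligned}
A_{VV}&=-(n-1)s,\qquad D_{VV}=-(n-2)I-sC,\\
R^{ij}_{VV}&=(K\circ K)^{ij}+2(I\circ C)^{ij}+s\,\partial\chi^{(i}\chi^{j)}-\delta^{ij}\left[I\cdot C+s\,\partial\chi^p\chi^p\right],
\end{aligned}\tag{3.6}$$

where symmetrization has unit weight.

**The product $WW$.** From $a(z)a(0)\sim-\kappa/z^2$ and $\partial\chi^i(z)\partial\chi^j(0)\sim-2\delta^{ij}/z^3$,

$$A_{WW}=-\kappa-2Q^2,\qquad D_{WW}=-\kappa C,\qquad R^{ij}_{WW}=-\kappa\,\partial\chi^{(i}\chi^{j)}+\delta^{ij}\left[(aa)+Q\,\partial a\right]. \tag{3.7}$$

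**The cross terms.** The fields $U$ and $W$ have no contraction. For $V$ and $W$,

$$V^i(z)W^j(0)\sim\frac{QK^{ij}}{z^2}+\frac{aK^{ij}+Q\,\partial K^{ij}}{z},\qquad W^i(z)V^j(0)\sim\frac{QK^{ij}}{z^2}-\frac{aK^{ij}}{z}.$$

Their sum contributes only

$$D_{VW}=2QK. \tag{3.8}$$

For $U$ and $V$, note that $B^{pq}$ and $F^{pq}$ act on $U^i$ through simple poles with residues $\frac12P\Gamma^{pq}\Gamma^i\psi$ and $-\frac12P\Gamma^i\Gamma^{pq}\psi$. The difference $K$ therefore acts by an anticommutator:

$$K^{pq}(z)U^i(0)\sim\frac{P\{\Gamma^{pq},\Gamma^i\}\psi}{2z}=\frac{P\Gamma^{pqi}\psi}{z}.$$

Since $\Gamma^{pqi}$ is totally antisymmetric,

$$U^i(z)V^j(0)+V^i(z)U^j(0)\sim\frac{\chi^q\,P(\Gamma^{jqi}+\Gamma^{iqj})\psi}{z}=0 . \tag{3.9}$$

### 3.3 Closure of the algebra

We now add (3.5)–(3.9). Using $8\ell m+2Q^2=2s^2$, the triple pole is

$$A=-(2s^2+ns+n-2)=-k(2k+n-4). \tag{3.10}$$

In the double pole, the coefficients of $B$, $F$ and $C$ are

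$$-4m-(n-2)+2Q,\qquad -4\ell-(n-2)-2Q,\qquad -s-\kappa .$$

Each equals $-(2s+n-2)$, so

$$D=-(2k+n-4)\,J. \tag{3.11}$$

In the simple pole the obstruction is absorbed by

$$K\circ K+4B\circ F=I\circ I .$$

The coefficient of $\partial\chi^{(i}\chi^{j)}$ is $s-\kappa=-(n-2)$. By (A.5) this is its coefficient in $C\circ C$. Hence $R^{ij}=(J\circ J)^{ij}+\delta^{ij}Y$, where

$$Y=(P^\alpha P^\alpha)-\ell\,\partial\psi\,\psi-B\cdot F-2H^a\hat H^a-I\cdot C+(1-s)\,\partial\chi^p\chi^p+(aa)+Q\,\partial a .$$

To identify $Y$, we use the trace of (A.5) to expand

$$\tfrac12J\cdot J=\tfrac12B\cdot B+\tfrac12F\cdot F+B\cdot F+I\cdot C-(n-1)\,\partial\chi^p\chi^p .$$

Adding this to $Y$ and completing the square in $\mathcal H=H+\hat H$ gives

$$\begin{aligned}
Y+\tfrac12J\cdot J={}&\left[(P^\alpha P^\alpha)+\tfrac12B\cdot B+(H^aH^a)\right]+\left[\tfrac12F\cdot F+(\hat H^a\hat H^a)-\ell\,\partial\psi\,\psi\right]\\
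&-(\mathcal H^a\mathcal H^a)-\kappa\,\partial\chi^p\chi^p+(aa)+Q\,\partial a .
\end{aligned}$$

By (3.2), the first bracket is $-2\kappa T_{\mathfrak g}$, where $T_{\mathfrak g}$ is the Sugawara tensor of $\mathfrak g$. By (A.4) and (3.2), the second is $-\kappa\,\partial\psi\,\psi$. By appendix A.2, $(\mathcal H^a\mathcal H^a)=-2\kappa T_{\mathfrak h}$, where $T_{\mathfrak h}$ is the Sugawara tensor of the currents $\mathcal H^a$. Therefore

$$R^{ij}=(J\circ J)^{ij}-\tfrac12\delta^{ij}J\cdot J-2\kappa\,\delta^{ij}\,T, \tag{3.12}$$

$$T=\left(T_{\mathfrak g}+\tfrac12\partial\psi\,\psi-T_{\mathfrak h}\right)+\tfrac12\partial\chi^p\chi^p-\tfrac12(\partial\phi\,\partial\phi)-\frac{Q}{2\sqrt\kappa}\,\partial^2\phi . \tag{3.13}$$

The expression in parentheses is the Goddard–Kent–Olive stress tensor [15] of the coset by $\mathfrak h$.

The fields $J$, $U$ and $V$ are primary under $T$, because they are primary in the numerator theory and commute with $\mathcal H$. In $T(z)W^i(0)$, the triple pole $Q\chi^i$ from the fermion stress tensor cancels the triple pole $-Q\chi^i$ from the last term of (3.13). So $G^i$ is primary.

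Multiplying (3.4) by $-1/\kappa$ and inserting (3.10)–(3.12) reproduces (2.3). The fields (3.1), (3.3) and (3.13) thus generate $\widehat{OSp}(n|2)$ at level $k=\ell+m+1$. No large level approximation has been made.

## 4. Exact central charges

We can evaluate the central charge directly from (3.13), which gives an independent check of the computation. From (A.3),

$$c_{\mathfrak h}=\frac1\kappa\left[\ell\dim\mathfrak h-\tfrac12{\rm tr}_{S^-}\,t^at^a\right]=\frac1\kappa\left[\ell\dim\mathfrak h+4mh^\vee-\tfrac12mn(n-1)\right].$$

The coset therefore has

$$c_{\rm coset}=\frac{\ell\dim\mathfrak g}{\kappa}+4m-c_{\mathfrak h}=\frac{12\ell m+\frac12sn(n-1)}{\kappa}. \tag{4.1}$$

The fermions $\chi^i$ add $n/2$, and the boson adds $1+3Q^2/\kappa$. Since $12\ell m+3Q^2=3s^2$, the total is

$$c=\frac{6s^2+sn(n-1)+(n+2)(s+n-2)}{2\kappa}=\frac{(s+1)(6s+n^2-4)}{2\kappa}, \tag{4.2}$$

which is (2.4).

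The central charge depends only on $\ell+m$, while the background charge depends on $m-\ell$. A background charge adds no states, so the growth of the spectrum is governed by

$$c_{\rm eff}=c-\frac{3(m-\ell)^2}{\kappa}. \tag{4.3}$$

For $m=0$, that is $\mathfrak g=so(n)$, we recover the realization of [7]. With $n=8$ it has $c_{\rm eff}=5+28(k-1)/(k+5)<33$. The choice of interest is instead

$$\ell=m,\qquad k=2m+1,\qquad Q=0 . \tag{4.4}$$

The background charge now vanishes. Since $P$, $K$ and $a$ are anti-Hermitian, $G^i$ is Hermitian in the usual positive definite inner product. The boson enters only through $\partial\phi$ and can be placed on a circle of any radius.

| $n$ | $\mathfrak g_\ell$ | $k$ | $c$ |
|---|---|---|---|
| 5 | $sp(2m+4)_m$ | $2m+1$ | $\frac{3k(2k+5)}{2(k+2)}$ |
| 6 | $su(m+4)_m$ | $2m+1$ | $\frac{k(3k+13)}{k+3}$ |
| 8 | $so(m+8)_m$ | $2m+1$ | $\frac{3k(k+9)}{k+5}$ |
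| 9 | $(f_4)_2$ | 5 | $505/22$ |
| 10 | $(e_6)_4$ | 9 | $81/2$ |
| 12 | $(e_7)_8$ | 17 | $1003/13$ |
| 16 | $(e_8)_{16}$ | 33 | $3663/23$ |

*Table 2: Realizations without background charge.*

The case $n=8$, $k=3$ is a free theory. We represent $so(9)_1$ by fermions $\lambda^\alpha$ and $\xi$, so that

$$G^i=\frac{\mathrm i}{\sqrt8}\left[\Gamma^i_{\alpha\dot\alpha}\lambda^\alpha\xi\,\psi^{\dot\alpha}+\tfrac14\left(\lambda\Gamma^{ip}\lambda-\psi\Gamma^{ip}\psi\right)\chi^p\right]+\mathrm i\,\partial\phi\,\chi^i .$$

There are 25 fermions and one boson, and indeed (1.2) gives $27/2$ at $N=3$. The case $n=16$ also involves no quotient. It consists of $(e_8)_{16}$, 144 fermions and a boson, and $\frac{248\cdot16}{46}+72+1=\frac{3663}{23}$.

## 5. Modular invariant theories

We now impose (4.4) and pass from the chiral algebra to a full CFT. The only interacting ingredient is

$$\frac{\mathfrak g_m\oplus so(8m)_1}{\mathfrak h}, \tag{5.1}$$

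with $so(8m)_1$ represented by the fermions $\psi$. For $n=8$ the denominator is $so(m)_{m+8}$.

As a representation of $\mathfrak h$, $S^-$ is isomorphic to $\mathfrak p$. So (5.1) is an ordinary supersymmetric coset $\mathfrak g/\mathfrak h$ of the kind used by Kazama and Suzuki [16], with the neutral fermions along $so(n)$ left out. We take from the literature the standard construction of such theories [17,18]: vector gauging of a compact subgroup in a compact WZW model gives a unitary CFT, whose partition function is the diagonal sum of squared branching functions, up to the multiplicity of the vacuum.

To keep track of spin structures, decompose

$$L_\Lambda\otimes L_r=\bigoplus_\mu M_{\Lambda r\mu}\otimes L_\mu .$$

Here $\Lambda$ runs over the integrable weights of $\mathfrak g_m$, $r$ over the four modules $o,v,s,c$ of $so(8m)_1$, and $\mu$ over the integrable weights of the denominator. A $u(1)$ factor is treated as a rational boson, so all ranges are finite.

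The characters $b_{\Lambda r\mu}$ of the multiplicity spaces transform in a unitary representation of the modular group. It is the product of the representations for $\mathfrak g_m$ and $so(8m)_1$ with the conjugate of the one for $\mathfrak h$ [18]. Define

$$b^{NS\pm}_{\Lambda\mu}=b_{\Lambda o\mu}\pm b_{\Lambda v\mu},\qquad b^{R\pm}_{\Lambda\mu}=b_{\Lambda s\mu}\pm b_{\Lambda c\mu},\qquad Z^\sigma=\sum_{\Lambda,\mu}\left|b^\sigma_{\Lambda\mu}\right|^2 . \tag{5.2}$$

Modular transformations permute the spin structures $\sigma$ as they do for free fermions, and act unitarily on $(\Lambda,\mu)$. The four functions $Z^\sigma$ are thus modular covariant. They are the partition functions of the gauged model without a sum over spin structures. Its spectrum is discrete, and its NS sector contains $B$, $F$ and $U$ as chiral fields.

When $\mathfrak h\neq0$, field identifications can make the vacuum appear several times in (5.2). We do not need to resolve them explicitly. The operators of dimension zero form a finite dimensional commutative algebra, which is semisimple by unitarity. Its minimal idempotents split the theory into a direct sum of CFTs with one vacuum each. An idempotent is a local operator whose correlators do not depend on its position, so inserting it preserves modular covariance and commutes with all chiral fields. We keep one summand, and call its partition functions $Z^\sigma_{\rm coset}$.

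Finally, we tensor this theory with a boson on a circle and $n$ Majorana fermions. The product is compact. It contains the fields (3.1) and (3.3), and (3.13) is its full stress tensor. This establishes (i) for every entry of Table 2.

## 6. Matching the anomalies of $N$ heterotic strings

Set $n=8$ and $N=2m+1$, and take the fields of section 3 to be right-moving. Supersymmetry on the right needs only the right-moving $\chi^i$. In place of their left-moving partners we use the chiral CFT of an even unimodular lattice $\mathcal L$ of rank $12N+4$. Such lattices exist because $12N+4=8(3m+2)$. The partition functions are

$$Z^\sigma_{\rm het}=Z^\sigma_{\rm coset}\;Z_{\rm circle}\;\overline{\left(\frac{\theta_\sigma}{\eta}\right)^{4}}\;\frac{\Theta_{\mathcal L}}{\eta^{12N+4}} . \tag{6.1}$$

Each factor describes a compact theory. The product is modular covariant, with the phases dictated by its gravitational anomaly. It has a right-moving $\widehat{OSp}(8|2)$ algebra at level $N$, and

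$$c_R=c_{\rm coset}+5=3N+12-\frac{60}{N+5},\qquad c_L=c_{\rm coset}+1+(12N+4)=c_R+12N . \tag{6.2}$$

It remains to choose $\mathcal L$ so that it carries the gauge currents at level $N$. Let $\mathfrak f$ be $so(32)$ or $e_8\oplus e_8$. The corresponding heterotic lattice $\Gamma_{16}$ carries $\mathfrak f$ at level one.

In both cases $\dim\mathfrak f=496$, and every simple factor has dual Coxeter number 30. The adjoint representation therefore embeds $\mathfrak f$ in $so(496)_1$ at level 30. The latter is the current algebra of the lattice $D_{248}^+$, which is even and unimodular because 248 is divisible by 8.

For odd $N\geq31$, write $N=30u+v$ with $u\geq1$ and $v$ odd, $1\leq v\leq29$. Take

$$\mathcal L=(D^+_{248})^{\oplus u}\oplus\Gamma_{16}^{\oplus v}\oplus E_8^{\oplus w},\qquad w=14u-\frac{v-1}{2}\geq0 . \tag{6.3}$$

The rank is $248u+16v+8w=12N+4$. The diagonal copy of $\mathfrak f$ in the first $u+v$ summands has level $30u+v=N$. All three conditions (1.1) now hold, which establishes (ii).

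In these theories the corrections in (1.2) do appear in the density of states. The NS partition function at $\tau=\mathrm i\beta/2\pi$ obeys $Z(\beta)=Z(4\pi^2/\beta)$. The vacuum is unique and is separated from the other states by a gap. Hence, at fixed $N$ and for $\beta\to0$,

$$\log Z(\beta)=\frac{\pi^2(c_L+c_R)}{6\beta}+\ldots=\frac{\pi^2}{\beta}\left(3N+4-\frac{20}{N+5}\right)+\ldots, \tag{6.4}$$

where the omitted terms are exponentially small.

## 7. Discussion

We have constructed compact CFTs with the symmetry, anomalies and exact central charges proposed in [1] for heterotic strings in ten dimensions. Several questions remain.

First, matching these data does not identify a holographic dual. Our models contain further chiral fields, including $\chi^i$, $\partial\phi$ and $K^{ij}$, and the lattice (6.3) is only one of many choices. The cosets are of the type studied in higher spin holography [10,11], so we would not expect a bulk description by supergravity alone. We also do not explain why $c_R$ should grow as $3N$ when $N$ free strings have $c_R=12N$.

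Second, the compact models have odd level. For even $N$, section 3 applies with $|m-\ell|=1$. It gives a realization with $c-c_{\rm eff}=3/(N+5)$, in place of a deficit of order $3N$ in [7], but a small linear dilaton remains. We have not shown that compact theories exist at even level. Nor have we treated $\widehat F(4)$, the other unitary candidate in [1]. The candidates $\widehat{OSp}(4^*|4)$ and $\widehat{SU}(1,1|4)$ are nonunitary at large level [1,5].

Third, it has been argued that BPS black holes preserve at most four supercharges, assuming among other things that the algebra of charges is linear [19]. Our models lie outside that assumption. They provide explicit systems in which to study the BPS spectrum of a nonlinear algebra.

Finally, the fields $P,\psi,\phi,\chi$ resemble the scalars, fermions, dilaton and dilatino of extended supergravity in two dimensions. In the maximal theory, the classical constraints form a different nonlinear superconformal algebra with sixteen supercharges [20]. It would be interesting to relate it to the last entry of Table 2.

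## Appendix A. Conventions and identities

### A.1 Gamma matrices

Let $B^{ij}$ act on $\mathfrak p$ by the real antisymmetric matrices $\frac12\gamma^{ij}$. Because $\mathfrak p$ is a sum of spinors, the $\gamma^{ij}$ obey the relations of the even Clifford algebra. In particular, the $\gamma^{in}$ with $i<n$ anticommute and square to $-1$, and $\gamma^{ij}=-\gamma^{in}\gamma^{jn}$ for $i\neq j$ (no sum on $n$). On $S^+\oplus S^-=\mathfrak p\oplus\mathfrak p$ define

$$\Gamma^n=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\Gamma^i=\begin{pmatrix}0&\gamma^{in}\\-\gamma^{in}&0\end{pmatrix}\quad(i<n),$$

and let $\mathfrak h$ act in the same way on both summands. These matrices have the properties stated in section 2. On $S^+$ we have $\Gamma^{ij}=\gamma^{ij}$. On $S^-$ the same holds, except that $\Gamma^{in}=-\gamma^{in}$.

Since $so(n)$ is simple and commutes with $\mathfrak h$, and $(\Gamma^{12})^2=-1$, the traces on either half are

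$${\rm tr}\,\Gamma^{ij}\Gamma^{pq}=-8m(\delta^{ip}\delta^{jq}-\delta^{iq}\delta^{jp}),\qquad{\rm tr}\,\Gamma^{ij}t^a=0 . \tag{A.1}$$

### A.2 Levels and Casimirs

We normalize the inner product on $\mathfrak g$ by $(B^{12},B^{12})=1$, and write $-{\rm tr}\,({\rm ad}X\,{\rm ad}Y)=2h^\vee(X,Y)$. Taking $X=Y=B^{12}$ gives $2h^\vee=2(n-2)+2m$, which is (2.7). This agrees with the dual Coxeter numbers in Table 1, so the inner product is the standard one and $\ell$ is the usual integer level.

Let $X$ run over an orthonormal basis of $so(n)\oplus\mathfrak h$, acting on $\mathfrak p$ by $\rho_X$. For $P\in\mathfrak p$, the antisymmetric map ${\rm ad}P$ exchanges $\mathfrak p$ with its complement. Therefore

$$2h^\vee(P,P)=2\sum_X\big|[X,P]\big|^2,\qquad\text{so}\qquad\sum_X\rho_X^2=-h^\vee . \tag{A.2}$$

Subtracting the $so(n)$ part gives

$$t^at^a=-h^\vee+\tfrac18n(n-1). \tag{A.3}$$

The currents $\frac12\psi\rho_X\psi$ and $\frac12\psi\rho_Y\psi$ have double pole $\frac12{\rm tr}\,\rho_X\rho_Y$. With (A.1), this shows that $F$ has level $m$. For $X,Y\in\mathfrak h$, the level of $\mathcal H$ plus the Sugawara shift is

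$$\ell(X,Y)-\tfrac12{\rm tr}_{\mathfrak p}\,\rho_X\rho_Y-\tfrac12{\rm tr}_{\mathfrak h}\,{\rm ad}X\,{\rm ad}Y=(\ell+h^\vee)(X,Y).$$

Hence $T_{\mathfrak h}=-(\mathcal H^a\mathcal H^a)/2\kappa$, also when $\mathfrak h$ is not simple.

### A.3 Fermion bilinears

For an antisymmetric matrix $\rho$, Wick's theorem gives the normal ordered square of $\frac12\psi\rho\psi$ as

$$\tfrac14:\!(\psi\rho\psi)^2\!:+\;\partial\psi\,\rho^2\psi .$$

The Jacobi identity for three elements of $\mathfrak p$ states that $\sum_X(\rho_X)_{[\alpha\beta}(\rho_X)_{\gamma]\delta}=0$. This identity and (A.2) also hold on $S^-$, where the matrices $\rho_X$ differ only by signs. The quartic terms therefore cancel in the sum over $X$, leaving

$$\tfrac12F\cdot F+(\hat H^a\hat H^a)=-h^\vee\,\partial\psi\,\psi . \tag{A.4}$$

This is an instance of the symmetric space theorem of Goddard, Nahm and Olive [21].

In $C^{ip}(z)C^{jp}(0)$ the quartic term vanishes at coincident points. The single contractions sum to

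$$-\frac{(n-2):\!\chi^i(z)\chi^j(0)\!:+\;\delta^{ij}:\!\chi^p(z)\chi^p(0)\!:}{z}.$$

Taking the constant term and symmetrizing gives

$$(C\circ C)^{ij}=-(n-2)\,\partial\chi^{(i}\chi^{j)}-\delta^{ij}\,\partial\chi^p\chi^p . \tag{A.5}$$
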